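\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\Hi}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\Cl}{\mathcal C}
\newcommand{\Sw}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\f}{\mathfrak f}
\newcommand{\n}{\mathfrak n}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}\ }

\begin{document}
\title{On second quantization with twisted symmetries\\
beyond formal power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fiore formulated second quantization on twist-deformed spaces as a theory of
formal power series in a parameter $\lambda$. We realize it by Hilbert space
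operators at every $\lambda>0$. This is done for all triangular $r$-matrices
of the Euclidean and centrally extended Galilei algebras in any dimension
and, for the free scalar field, for all triangular $r$-matrices of the
Poincar\'e algebra outside one explicit family. The main step is general:
every unimodular $r$-matrix of a real algebraic Lie algebra is quantized by a
unitary cocycle that acts in all unitary representations and has a Drinfel'd
twist as its asymptotic expansion. Unimodularity cannot be dropped, because
we prove that the connected $ax+b$ group has no nontrivial dual unitary
cocycle. In the Poincar\'e case we get around this obstruction by using
positivity of the energy or parity.
\end{abstract}

\section{Introduction}

Drinfel'd showed in 1983 that every skew solution $r$ of the classical
Yang--Baxter equation is the first order term of a twist
$\F\in(U\g\otimes U\g)[[\lambda]]$ \cite{Dr}. Twists later entered quantum
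field theory as a way to keep spacetime symmetries on noncommutative spaces
\cite{Oe,CKNT}. Fiore \cite{Fi} applied one twist to functions, to creation
and annihilation operators and to their mutual commutation relations. He
obtained a covariant second quantization with ordinary Bose/Fermi statistics,
in which the field is independent of the mode basis and its (anti)commutator
is a distribution. The construction is formal in $\lambda$. He indicated how
to go further for abelian twists and left the other cases open.

The missing ingredient is a twist that is a unitary operator on the state
spaces. Such twists are known for abelian groups \cite{Ri93,GL,BLS}, for the
disconnected $ax+b$ group \cite{St}, and for extensions by abelian normal
subgroups satisfying conditions on the dual orbits \cite{B1,GM,B2,B3}. The
cocycles obtained from \cite{BG} turned out to be only coisometric \cite{B1}.
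The recent paper \cite{B4} treats finite groups with two complementary
isotropic subgroups and describes the Lie analogue as under development.
Convergence of certain twists on analytic vectors is proved in \cite{EHW}.
On the physical side, free fields have been constructed algebraically for
lightlike $\kappa$-Minkowski space \cite{LM} and for ten unimodular classes
\cite{FM} in Zakrzewski's list \cite{Za} of Poincar\'e $r$-matrices.

We call a unitary twist {\it exact} if it satisfies the cocycle condition at
finite $\lambda$ and has an asymptotic expansion in $U\g\otimes U\g$. Our
results are the following.
\begin{itemize}
\item {\bf Every unimodular $r$-matrix of a real algebraic Lie algebra has an
exact twist in all unitary representations} (Theorem \ref{uni}). This covers
all $r$-matrices of the Euclidean and extended Galilei algebras.
\item The connected $ax+b$ group has only trivial dual unitary cocycles
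(Proposition \ref{nogo}). This settles a case left open in \cite{B1}.
\item {\bf Every Poincar\'e $r$-matrix outside one family has an exact twist
on the states of the free scalar field}; apart from two further families,
all positive energy representations are allowed (Theorem \ref{poin}).
\item For any exact twist the exchange relations and field commutators of
\cite{Fi} hold as operator identities on the ordinary Fock space (Theorem
\ref{sq}). For Euclidean twists the deformed Schr\"odinger operators are
self-adjoint (Proposition \ref{ham}).
\end{itemize}
We construct one exact twist for each of these $r$. We do not claim that its
series converges, or that every formal twist is such a series. For the
excluded family, case 5 of \cite{Za} with $\gamma\neq0$, we prove neither
existence nor non-existence.

Section 2 constructs the twists and section 3 the deformed operators.
Sections 4 and 5 treat the nonrelativistic and relativistic theories. The
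longer proofs are in the appendix. Representations of groups are unitary and
strongly continuous, on separable Hilbert spaces. The Hilbert adjoint is
$\dagger$, the flip of tensor factors is $\tau$, and
$x\wedge y=x\otimes y-y\otimes x$.

\section{Twisting unitary representations}

Let $G$ be a Lie group with real Lie algebra $\g$. By an {\it $r$-matrix} we
mean a solution $r\in\Lambda^2\g$ of the classical Yang--Baxter equation. Its
{\it carrier} $\f$ is the smallest subspace with $r\in\Lambda^2\f$. It is a
subalgebra, and $\omega_{ab}=-(r^{-1})_{ab}$ is a nondegenerate 2-cocycle on
it; conversely every such pair $(\f,\omega)$ gives an $r$-matrix \cite{Dr}.
We call $r$ {\it unimodular} if $\operatorname{tr}\ad_\f x=0$ for all
$x\in\f$.

Let $\Cl$ be a class of representations that contains the trivial one and is
closed under equivalence, tensor products, countable sums and
subrepresentations. An {\it exact twist on $\Cl$} is a family of unitaries
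$\F_{U,U'}(\lambda)$ on $\Hi_U\otimes\Hi_{U'}$, for $\lambda\ge0$ and
$U,U'\in\Cl$, such that:
\begin{itemize}
\item[(T1)] $\F(A\otimes B)=(A\otimes B)\F$ for bounded intertwiners $A,B$,
and $\F=1$ if one factor is trivial.
\item[(T2)] $\F_{12}\F_{(12)3}=\F_{23}\F_{1(23)}$, where
$\F_{(12)3}=\F_{U\otimes U',U''}$ and $\F_{1(23)}=\F_{U,U'\otimes U''}$.
\item[(T3)] There are $f_k\in U\g_\C\otimes U\g_\C$, with $f_0=1$, such that
for all smooth vectors $u,u'$ and all $M$
$$\Big\|\Big(\F(\lambda)-\sum_{k\le M}\lambda^kf_k\Big)u\otimes u'\Big\|
=O(\lambda^{M+1}).$$
\end{itemize}
It {\it quantizes} $r$ if $f_1-(f_1)_{21}=ir$. It is {\it supported by} a
subgroup $H$ if (T1) holds for all bounded $H$-intertwiners.

The $f_k$ preserve the span of the vectors $u\otimes u'$, and $\|\F\|=1$.
Hence expansions of type (T3) can be multiplied and inverted, and
$\sum\lambda^kf_k$ acts on smooth vectors as a formal unitary twist in the
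sense of \cite{Fi}. If $\F$ quantizes $r$, then $\F_{21}$ is an exact twist
quantizing $-r$. The following rule is familiar for formal twists \cite{To}.

\begin{lemma}\label{prod}
Let $\F',\F''$ be exact twists quantizing $r',r''$. If $\F'$ is supported by
$H$ and $\F''$ commutes with the diagonal action of $H$, then $\F'\F''$ is an
exact twist quantizing $r'+r''$.
\end{lemma}
Indeed $\F''_{12}$ commutes with $\F'_{(12)3}$ and $\F''_{23}$ with
$\F'_{1(23)}$, which gives (T2).

\subsection{Nilpotent carriers}

Let $\tilde\f=\f\oplus\R$ be the central extension defined by $\omega$.
Identify $\f^*$ with the hyperplane $\{(\xi,1)\}\subset\tilde\f^*$. The simply
connected group $G_\f$ of $\f$ acts on it by the coadjoint action, with
generators
\begin{equation}\label{aff}
(x\cdot\xi)(y)=-\omega_\xi(x,y),\qquad
\omega_\xi(x,y):=\omega(x,y)+\xi([x,y]).
\end{equation}
The next lemma is essentially known \cite{LMe}; the appendix has a short
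proof.

\begin{lemma}\label{trans}
If $\f$ is unimodular, it is solvable and $g\mapsto g\cdot0$ is a
diffeomorphism $G_\f\to\f^*$. If $\f$ is nilpotent, this map and its inverse
are polynomial.
\end{lemma}

Now let $\f=\n$ be nilpotent, and identify $N=G_\n$ with $\n^*$. Lebesgue
measure is then a Haar measure. Write the Baker--Campbell--Hausdorff product
of $\tilde\n$ as
$$(\lambda X,0)\cdot(\lambda Y,0)
=\lambda\big(X\cdot_\lambda Y,\;c_\lambda(X,Y)\big),\qquad
c_\lambda=\tfrac\lambda2\,\omega+O(\lambda^2).$$
Both entries are polynomials in $\lambda,X,Y$. For
$e_X(\xi)=e^{i\xi(X)}$ put
\begin{equation}\label{star}
e_X\star e_Y=e^{ic_\lambda(X,Y)}\,e_{X\cdot_\lambda Y}.
\end{equation}
This is Drinfel'd's product \cite{Dr}. In Fourier variables it is a twisted
convolution \cite{Ri90,Pe,La}. It is therefore defined and associative on the
span of the Schwartz space $\Sw(N)$ and of the polynomials times plane waves.
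Let $(L_gf)(x)=f(g^{-1}x)$. From (\ref{star}), for $f,h\in\Sw(N)$,
\begin{equation}\label{rules}
\begin{gathered}
L_g(f\star h)=L_gf\star L_gh,\qquad
L_{\exp\lambda X}f=e_X\star f\star e_{-X},\\
\overline{f\star h}=\bar h\star\bar f,\qquad
\int f\star h=\int fh .
\end{gathered}
\end{equation}
The last identity holds because $X\cdot_\lambda Y=0$ only for $Y=-X$, and
$c_\lambda(X,-X)=0$.

Let $k_\lambda$ be the tempered distribution on $N^2$ with
$\la k_\lambda,f\otimes h\ra=(f\star h)(e)$, and set
\begin{equation}\label{Om}
(\Omega_\lambda a)(y,x)=\la k_\lambda,\,a(y\,\cdot,x\,\cdot)\ra .
\end{equation}
For representations $U,U'$ of $N$ let $\pi(y,x)=U(y)\otimes U'(x)$. We define
\begin{equation}\label{defF}
\F(\lambda)^{-1}j_v(a):=j_v(\Omega_\lambda a),\qquad
j_v(a):=\int_{N^2}a(z)\,\pi(z)^{-1}v\,dz,\quad a\in\Sw(N^2).
\end{equation}

\begin{prop}\label{nil}
$\Omega_\lambda$ is an automorphism of $\Sw(N^2)$, unitary in $L^2$, and
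$\Omega_\lambda a$ depends smoothly on $\lambda\in\R$. Formula (\ref{defF})
defines an exact twist on all representations of $N$ which quantizes $r$. It
commutes with any unitary $u$ satisfying
$u\pi(y,x)u^{-1}=\pi(\phi y,\phi x)$ for an automorphism $\phi$ that
preserves $\omega$.
\end{prop}

The proof uses the Galois map, as in \cite{DC,B1}. For the regular
representation alone, unitarity could also be approached by combining the
criterion of \cite{B1} with \cite{MW,Pe}. The Schwartz estimates are what
give arbitrary representations and the expansion (T3). No Lagrangian ideal is
needed; such ideals need not exist \cite{BC}.

\subsection{Unimodular carriers}

\begin{theorem}\label{uni}
Suppose $\g$ is isomorphic to a subalgebra of $gl(d,\R)$ that contains the
semisimple parts of its elements, as every algebraic subalgebra does. Then
every unimodular $r$-matrix of $\g$ is quantized by an exact twist on the
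class of all representations of $G$.
\end{theorem}

In the proof we remove the semisimple parts from $\f$, following the
nilshadow construction of \cite{AG}. The form $\omega$ remains a cocycle on
the resulting nilpotent algebra, and the removed part contributes an abelian
twist. Algebraic Hopf 2-cocycles on solvable groups are studied in \cite{Ge}.
In the regular representation our $\F$ is a dual unitary 2-cocycle, so by
\cite{DC} the twisted symmetry is a locally compact quantum group.

Given a bounded intertwiner $A:\Hi_U\otimes\K\to\K'$, write
$A(u)=A(u\otimes\cdot)$ and
\begin{equation}\label{hat}
\hat A:=A\,\F_{U,\K}^{-1}.
\end{equation}
The expansion of $\hat A(u)$ is
$\sum A(\bar\F^{(1)}u)\,\bar\F^{(2)}$, where
$\F^{-1}\sim\sum\bar\F^{(1)}\otimes\bar\F^{(2)}$. This is the deforming map
of \cite{Fi} applied to $A(u)$.

\begin{lemma}\label{adj}
Let $\F$ be the twist of Theorem \ref{uni} and let
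$B:\overline{\Hi_U}\otimes\K'\to\K$ be a bounded intertwiner with
$A(u)^\dagger=B(\bar u)$ for all $u$. Then
$\hat A(u)^\dagger=\hat B(\bar u)$.
\end{lemma}

\subsection{Non-unimodular carriers}

\begin{prop}\label{nogo}
Every dual unitary 2-cocycle on the connected $ax+b$ group is a coboundary.
Consequently no exact twist on all its representations quantizes a nonzero
$r$.
\end{prop}

So for non-unimodular $r$ one must in general restrict the representations or
enlarge the group. One formula serves both purposes.

Let a Lie group $Q$, with Lie algebra $\mathfrak q$, act linearly on a vector
group $\mathfrak y$, and let $Q\ltimes\mathfrak y\to G$ be a homomorphism.
Each $U$ has a spectral measure on $\mathfrak y^*$, defined by
$U(\exp y)=\int e^{ip(y)}dE_U(p)$. Suppose $\alpha\in\mathfrak y^*$ has a
free open orbit $\mathcal O$, and define $q(p)\in Q$ by
$$q(p)\,\alpha=\alpha+\lambda p\qquad
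\text{whenever }\alpha+\lambda p\in\mathcal O.$$
Let $\chi$ be a smooth normalized real 2-cocycle on $Q$, let $\chi''$ be its
mixed second derivative at $(e,e)$, and let
$\kappa(x,x')=\chi''(x,x')-\chi''(x',x)$.

\begin{prop}\label{orb}
Assume $\alpha+\lambda p\in\mathcal O$ for $E_U$-almost all $p$, for each
$U\in\Cl$ and $\lambda>0$. Let $q_j=q(p_j)$, where $p_j$ is the spectral
variable of the $j$-th factor. Then
\begin{equation}\label{Fq}
\F_{U,U'}=e^{i\chi(q_2,q_1)/\lambda}\int U(q(p))^{-1}\otimes dE_{U'}(p)
\end{equation}
is an exact twist on $\Cl$, supported by the image of $Q\ltimes\mathfrak y$.
It quantizes the $r$-matrix of the form
$\omega=-\kappa-\alpha([\cdot,\cdot])$ on $\mathfrak q\ltimes\mathfrak y$.
\end{prop}

Here $\kappa$ and $\alpha$ are extended by zero. When $\mathcal O$ has full
measure, cocycles of this type are due to \cite{St,B1,GM}. We use the formula
also when $\mathcal O$ is only a half-space.

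\section{Twisting oscillators, functions and fields}

Let $\F$ be an exact twist on $\Cl$ and let $U\in\Cl$ act on the one-particle
space $\Hi$. Fix an orthonormal basis $e_i$, with wavefunctions $\varphi_i$.
On $\Hi\otimes\Hi$ put
$$R=\F_{21}\F^{-1},\qquad T=\tau R=\F\tau\F^{-1},\qquad
R^{kh}_{ij}=\la e_k\otimes e_h,R\,e_i\otimes e_j\ra.$$
Define unitaries $\F^{[n]}$ on $\Hi^{\otimes n}$ by $\F^{[1]}=1$ and
$\F^{[n+1]}=(1\otimes\F^{[n]})\F_{U,U^{\otimes n}}$.

Let $\Phi_\pm=\bigoplus_nP_\pm\Hi^{\otimes n}$ be the ordinary Bose/Fermi
Fock space, with vacuum $\Psi_0$ and oscillators $a_i^+,a^i$. For a finite
set $S$ of variables let
$\K_S=\big(\bigotimes_{x\in S}\Hi\big)\otimes\Phi_\pm$, the space of
Fock-space-valued wavefunctions of these variables. There are two basic
intertwiners:
$$C:\Hi\otimes\K_S\to\K_S,\quad e_i\otimes\Psi\mapsto a_i^+\Psi,\qquad\quad
I_x:\Hi\otimes\K_S\to\K_{S\cup\{x\}},\quad
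e_i\otimes\Psi\mapsto\varphi_i(x)\Psi .$$
Here $x\notin S$ and $I_x$ is unitary. The norm of $C$ on the $n$-particle
sector is at most $\sqrt{n+1}$. We define
\begin{equation}
\hat a_i^+=\hat C(e_i),\qquad \hat a^i=(\hat a_i^+)^\dagger,\qquad
\hat\varphi_i(\hat x)=\hat I_x(e_i).
\end{equation}
Thus $\hat\varphi_i(\hat x)$ is left $\star$-multiplication by
$\varphi_i(x)$. Its adjoint takes the place of $\star$-multiplication by the
conjugate wavefunction followed by integration over $x$. Our $\hat a^i$
corresponds to the $\hat a'^{\,i}$ of \cite{Fi}.

\begin{theorem}\label{sq}
For every $\lambda\ge0$ the following hold on vectors with finitely many
particles. Repeated indices are summed up to $M$, and the sums converge in
norm as $M\to\infty$.
\begin{enumerate}
\item The oscillators satisfy
\begin{equation}\label{ccr}
\hat a_i^+\hat a_j^+=\pm R^{kh}_{ij}\hat a_h^+\hat a_k^+,\qquad
\hat a^i\hat a_j^+=\delta^i_j\pm R^{hi}_{jk}\hat a_h^+\hat a^k ,
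\end{equation}
and the adjoint relations. The operator $\hat a_i^+\hat a^i$ is the ordinary
number operator, and $\Psi_0$ is cyclic in $\Phi_\pm$.
\item For distinct variables $x,y$,
\begin{equation}\label{exch}
\begin{gathered}
\hat\varphi_i(\hat y)\hat\varphi_j(\hat x)
=R^{kh}_{ij}\hat\varphi_h(\hat x)\hat\varphi_k(\hat y),\\
\hat\varphi_i(\hat x)\hat a_j^+=R^{kh}_{ij}\hat a_h^+\hat\varphi_k(\hat x),
\qquad
\hat a^i\hat\varphi_j(\hat x)=R^{hi}_{jk}\hat\varphi_h(\hat x)\hat a^k .
\end{gathered}
\end{equation}
\item The field $\hat\varphi(\hat x):=\hat\varphi_i(\hat x)\hat a^i$ equals
$\varphi_i(x)a^i$. It is basis-independent and $G$-invariant, commutes with
all $\hat\varphi_j(\hat y)$, and satisfies
\begin{equation}\label{field}
[\hat\varphi(\hat x),\hat\varphi(\hat y)]_\mp=0,\qquad
[\hat\varphi(\hat x),\hat\varphi(\hat y)^\dagger]_\mp
=\hat\varphi_i(\hat x)\hat\varphi_i(\hat y)^\dagger=I_xI_y^\dagger .
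\end{equation}
\item The operators $T_{j,j+1}$ generate a unitary representation of $S_n$.
The map $\F^{[n]}$ sends $P_\pm\Hi^{\otimes n}$ onto the tensors on which all
$T_{j,j+1}=\pm1$.
\end{enumerate}
\end{theorem}

The right side of the last commutator in (\ref{field}) just renames $y$ as
$x$. Its integral kernel is the undeformed distribution
$\varphi_i(x)\overline{\varphi_i(y)}$. Twisted covariance holds by
construction, since $\hat C$ and $\hat I_x$ are intertwiners for the twisted
tensor product $\F(U\otimes\K_S)\F^{-1}$. By (T3), on products of smooth
vectors these operators have the formal ones of \cite{Fi} as asymptotic
expansions. Fock representations of (\ref{ccr}) for a {\it given} unitary $R$
are well known \cite{LiMi}; what was lacking is the operator $\F$.

\section{Nonrelativistic second quantization}

The Euclidean algebra $iso(m)$ and the centrally extended Galilei algebra are
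algebraic. Each is a semidirect product of $so(m)$ with a nilpotent ideal, so
every $\ad x$ has imaginary spectrum. Hence all their subalgebras are
unimodular, and {\bf Theorems \ref{uni} and \ref{sq} apply to all their
$r$-matrices, for any mass and spin}. The twist may involve boosts and time
translations.

For $G=ISO(m)$ we can also define the interacting dynamics of \cite{Fi}. Fix
$s>m/2$. The Sobolev space $H^s(\R^m)$ is a representation of $G$, and point
evaluations on it are uniformly bounded. So
$M_j:V\otimes\psi\mapsto V(x_j)\psi$ is a bounded intertwiner
$H^s\otimes L^2(\R^{mn})\to L^2(\R^{mn})$. Put $V(x_j)\star:=\hat M_j(V)$.
By unitarity of $\F$ and Lemma \ref{adj},
\begin{equation}\label{pot}
\|V(x_j)\star\|\le c_s\|V\|_{H^s},\qquad
\big(V(x_j)\star\big)^\dagger=\bar V(x_j)\star ,
\end{equation}
with $c_s$ independent of $\lambda$ and $n$. In the same way define
$\partial_{j,a}\star$ from the intertwiner $\C^m\otimes H^1(\R^{mn})\to L^2$
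given by the derivatives in $x_j$.

\begin{prop}\label{ham}
Let $V,A_1,\dots,A_m\in H^s$ be real. Let $W(|x|)$ be real and
infinitesimally form bounded with respect to $-\Delta$, for instance the
Coulomb potential for $m=3$. Then for every $r$-matrix of $iso(m)$ and every
$\lambda$ the form
$$\frac1{2\mu}\sum_{j,a}
\big\|\partial_{j,a}\star\psi+iA_a(x_j)\star\psi\big\|^2
+\sum_j\la\psi,V(x_j)\star\psi\ra
+\sum_{j<k}\la\psi,W(|x_j-x_k|)\psi\ra$$
with mass $\mu>0$ is closed and bounded below on $H^1(\R^{mn})$. The
associated self-adjoint Hamiltonian commutes with permutations, so it
generates a unitary evolution of $n$ bosons or fermions.
\end{prop}

\section{Relativistic second quantization}

In the Poincar\'e algebra of $3+1$ dimensions let $K,J$ be the boost along
and the rotation about the third axis. Let $N_1,N_2$ be the null rotations
fixing the null translation $P_+$. The eigenspaces of $\ad K$ on
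$\mathfrak b\ltimes\R^4$, where $\mathfrak b=\la K,J,N_1,N_2\ra$, are
\begin{equation}\label{wts}
1:\ \la N_1,N_2,P_+\ra,\qquad 0:\ \la K,J,P_1,P_2\ra,\qquad -1:\ \la P_-\ra .
\end{equation}
$J$ rotates the pairs $N_j$ and $P_j$. Up to nonzero constants,
$[N_j,P_-]=P_j$ and $[N_j,P_k]=\delta_{jk}P_+$.

\begin{theorem}\label{poin}
Let $r$ be an $r$-matrix of the Poincar\'e algebra, with carrier
$(\f,\omega)$.
\begin{enumerate}
\item If $\f$ is conjugate neither to $\mathfrak b$ nor to any
$\la K+cP_2,N_1\ra$, $c\in\R$, then $r$ is quantized by an exact twist on all
positive energy representations of the universal cover of the connected
Poincar\'e group.
\item If $\f$ is conjugate to some $\la K+cP_2,N_1\ra$, or to $\mathfrak b$
with $\omega$ a coboundary, then $r$ is quantized by an exact twist on all
representations of the orthochronous Poincar\'e group, parity included.
\end{enumerate}
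\end{theorem}

The only remaining case is $\f=\mathfrak b$ with $\omega(K,J)\ne0$, the
family excluded in the introduction. Formula (\ref{Fq}) fails there because
the area form on $\la K,J\ra$ does not integrate to a cocycle on
$\R\times SO(2)$. The proof of the theorem does not use the classification
\cite{Za}. Formal twists for most entries of that list are given in
\cite{To}.

A scalar particle has positive energy and carries a unitary parity, so both
parts apply to it. Take for $\Hi$ the positive energy solutions of the
Klein--Gordon equation. By Theorem \ref{sq}, $\hat\varphi(\hat x)$ is the
annihilation part of the ordinary free field. Smearing it with a real test
function and adding the adjoint gives the hermitean field, with the
Pauli--Jordan commutator. Thus {\bf Bose statistics and microcausality
coexist with (\ref{ccr}) and (\ref{exch}) at every $\lambda>0$}, for all
Poincar\'e $r$-matrices outside the excluded family.

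\section{Appendix}

\pf{Lemma \ref{trans}}
The form $\omega_{g\xi}$ is the transport of $\omega_\xi$ by
$\operatorname{Ad}g$, which has determinant 1. So the Pfaffian of
$\omega_\xi$ is an invariant polynomial in $\xi$. By (\ref{aff}) the orbit of
$0$ is open, hence the Pfaffian is a nonzero constant. All orbits are
therefore open, and there is only one. The orbit map is a covering of $\f^*$,
hence a diffeomorphism. A nonzero Levi subalgebra would fix a point by
Whitehead's first lemma, so $\f$ is solvable. For nilpotent $\f$ the orbit
map is polynomial. The same argument shows that its complexification is
bijective, and a polynomial bijection of $\C^d$ has a polynomial inverse.
\hfill$\Box$

\pf{Proposition \ref{nil}}
Put $(\Gamma a)(g,x)=(\Omega_\lambda a)(g^{-1}x,x)$. This change of variables
preserves $\Sw$, polynomials and Haar measure. By (\ref{rules}),
$$\Gamma(f\otimes h)(g,\cdot)=(L_gf)\star h .$$

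{\it Step 1: polynomials.} On polynomials $k_\lambda$ takes values in
$\C[\lambda]$, and $\la k_\lambda,1\ra=1$. Every polynomial on $N^2$ lies in
a finite-dimensional space on which right translations are unitriangular in
some basis. By (\ref{Om}), $\Omega_\lambda$ is unitriangular in that basis,
hence invertible over $\C[\lambda]$. So for each polynomial $w$ on $N$ there
are finitely many polynomials $p_j,p'_j$, depending polynomially on
$\lambda$, with $\sum_j(L_gp_j)\star p'_j=w(g)1$. Associativity gives
\begin{equation}\label{weight}
w(g)\,\Gamma a=\Gamma(D_wa),\qquad
D_w(f\otimes h):=\sum_j(f\star p_j)\otimes(p'_j\star h).
\end{equation}
Differentiating (\ref{star}) at $X=0$ or $Y=0$ shows that $D_w$ is a
differential operator with coefficients polynomial in all variables and in
$\lambda$.

{\it Step 2: Schwartz estimates.} In Fourier variables
$f\otimes h\mapsto f\star h$ consists of a polynomial change of variables
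with polynomial inverse, a polynomial phase and an integration over one
variable. So it is continuous $\Sw(N^2)\to\Sw(N)$ and smooth in $\lambda$.
Also $L_g$ is an affine substitution, polynomial in $g$. Fix a Schwartz
seminorm $|\cdot|$, an order $d$ and a bounded range of $\lambda$. There are
then an exponent $M$ and a seminorm $|\cdot|'$ with
$$\big|\partial^\beta_{\lambda,g}(\Gamma a)(g,\cdot)\big|
\le(1+|g|)^M\,|a|'\qquad\text{for all }a\text{ and }|\beta|\le d .$$
Apply this to $D_wa$, with $w=(1+|g|^2)^l$, and divide (\ref{weight}) by $w$.
Since $M$ does not depend on $l$, the left side decays faster than any power
of $g$. Thus $\Gamma$ maps $\Sw(N^2)$ continuously into itself, and
$\lambda\mapsto\Gamma a$ is smooth.

{\it Step 3: isometry.} By (\ref{rules}) and $\int(L_gb)(x)\,dg=\int b$,
$$\la\Gamma(f'\otimes h'),\Gamma(f\otimes h)\ra
=\int\!dg\int L_g(\bar f'\star f)\,(h\star\bar h')
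=\la f',f\ra\la h',h\ra .$$

{\it Step 4: surjectivity.} We have $\Omega_0=1$, so let $\lambda\ne0$.
Define $\Theta$ by
$$\int(\Theta a)(\xi,\cdot)\,e_X(\xi)\,d\xi
=e_X\star(\Gamma a)\big(\exp(-\lambda X),\cdot\big).$$
It is $\Gamma$ followed by a rescaling, the map
$b(X,\cdot)\mapsto e_X\star b(X,\cdot)$ and a partial Fourier transform. Each
of these is an automorphism of $\Sw$ and a multiple of a unitary. So $\Theta$
preserves $\Sw$ and $\Theta^\dagger\Theta$ is a positive scalar. For
$a=f\otimes h$ the right side is $f\star e_X\star h$. Therefore
$$\iint\Theta(f\otimes h)\,(f'\otimes h')=\int f\star f'\star h\star h'
=\int h'\star f\star f'\star h=\iint\Theta(h'\otimes f')\,(f\otimes h).$$
The transpose of $\Theta$ is thus $\Theta\tau$. Hence $\Theta^\dagger$ is
injective and preserves $\Sw$, and so it is a multiple of $\Theta^{-1}$. It
follows that $\Gamma$ and $\Omega_\lambda$ are unitary automorphisms of
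$\Sw(N^2)$.

{\it Step 5: arbitrary representations.} We have
$$\la j_{v'}(a'),j_v(a)\ra=\int_{N^2}\la v',\pi(z)v\ra\,\la a',L_za\ra\,dz .$$
Since $\Omega_\lambda$ is unitary and commutes with $L_z$, (\ref{defF})
preserves scalar products. Its domain and range are dense, so it defines a
unitary. It clearly commutes with intertwiners. If $U$ or $U'$ is trivial,
$j_v(a)$ depends only on the integral of $a$ over the corresponding variable.
These integrals are unchanged by $\Omega_\lambda$, because
$\int(L_gf)\star h\,dg=(\int f)h$ and $\int f\star L_gh\,dg=(\int h)f$; to
see this, pair with a test function as in Step 3. This proves (T1).

For three representations define $j_v$ on $\Sw(N^3)$ in the same way.
Substitute $z_1=tz_2$ and apply (\ref{defF}) at fixed $t$. This shows that
$\F_{(12)3}^{-1}$ replaces $a(z)$ by
$\la k_\lambda(g,h),a(z_1g,z_2g,z_3h)\ra$, and similarly for the other
factors in (T2). Let $a=h_1\otimes h_2\otimes h_3$ and
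$h_j'=L_{z_j^{-1}}h_j$. Then $\F_{(12)3}^{-1}\F_{12}^{-1}$ replaces $a(z)$ by
$((h_1'\star h_2')\star h_3')(e)$, while $\F_{1(23)}^{-1}\F_{23}^{-1}$
replaces it by $(h_1'\star(h_2'\star h_3'))(e)$. This proves (T2).

By \cite{DM} every smooth vector is a finite sum of vectors $j_v(a)$ with
$a\in C_c^\infty$. By Step 2, $\F(\lambda)^{-1}$ applied to it is smooth in
$\lambda$. The Taylor coefficients of $k_\lambda$ at $\lambda=0$ are
supported at $(e,e)$, so they are elements of $U\n_\C\otimes U\n_\C$. This
proves (T3). Moreover
$(f\star h)(e)=f(e)h(e)-\frac{i\lambda}2\omega(df,dh)+O(\lambda^2)$, and by
(\ref{aff}) the derivative of $f$ at $e$ along $x\in\n$ is $\omega(df,x)$.
Hence $f_1=\frac i2r$.

Finally, an automorphism $\phi$ preserving $\omega$ preserves $c_\lambda$,
the measure and the identification $N=\n^*$. So composition with
$\phi\times\phi$ commutes with $\Omega_\lambda$. The last claim follows from
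$u\,j_v(a)=j_{uv}(a\circ(\phi\times\phi)^{-1})$. \hfill$\Box$

\pf{Theorem \ref{uni}}
By Lemma \ref{trans}, $\f$ is solvable. Choose a Cartan subalgebra
$\mathfrak c$, so that $\f=\mathfrak c+[\f,\f]$. Since $\mathfrak c$ is
nilpotent, the semisimple part $x_s$ is linear in $x\in\mathfrak c$, and these
parts form an abelian subalgebra $\mathfrak t\subset\g$. The operator
$\ad x_s$ is a polynomial in $\ad x$ without constant term, so
$[\mathfrak t,\f]\subset[\f,\f]$.

We first make $\omega$ invariant under $\mathfrak t$. Each $x\in\mathfrak c$
maps 2-cocycles to coboundaries, and therefore so does $x_s$. As
$\mathfrak t$ acts semisimply, the class of $\omega$ contains a
$\mathfrak t$-invariant form $\omega_\xi$. By Lemma \ref{trans},
$\xi=g\cdot0$ for some $g\in G_\f$. After replacing $\mathfrak c$ by
$\operatorname{Ad}_g^{-1}\mathfrak c$, the form $\omega$ itself is invariant.

By Lie's theorem $\mathfrak t+\f$ is triangular over $\C$, with $[\f,\f]$
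strictly triangular. So $s(x+y):=x_s$, for $x\in\mathfrak c$ and
$y\in[\f,\f]$, is a well-defined linear map $\f\to\mathfrak t$, and
$\nu:=\mathrm{id}-s$ has strictly triangular values. Put
$$[x,y]_0:=[\nu x,\nu y]=[x,y]-[sx,y]-[x,sy]\ \in[\f,\f].$$
The injective map $x\mapsto(\nu x,sx)$ carries this bracket to that of the
direct sum of the strictly triangular matrices and $\mathfrak t$. Hence
$\n=(\f,[\,,]_0)$ is a nilpotent Lie algebra, and $\nu:\n\to\g$ is a
homomorphism. The form $\omega$ is a cocycle on $\n$, since
$$\sum_{\rm cyc}\omega([x,y]_0,z)
=-\sum_{\rm cyc}\big(\omega([sx,y],z)+\omega(y,[sx,z])\big)=0 .$$
Integrate $\nu$ to $N\to G$. Proposition \ref{nil} gives an exact twist
$\F''$ quantizing $r''=(\nu\otimes\nu)r$.

Write $s(x)=\sum_a\theta^a(x)t_a$ in a basis of $\mathfrak t$, and let
$v^a=(\theta^a\otimes\mathrm{id})r$. Then
$$r':=r-r''=\sum_at_a\wedge\nu v^a+(s\otimes s)r\in\Lambda^2\mathfrak a,
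\qquad\mathfrak a:=\mathfrak t+\operatorname{span}\{\nu v^a\}.$$
The maps $[t,\cdot\,]$, $t\in\mathfrak t$, and $[v^a,\cdot\,]_0$ are
derivations of $\n$ with values in $[\f,\f]$. They preserve $\omega$. For the
second kind this follows from
$$\omega([v^a,x]_0,y)+\omega(x,[v^a,y]_0)=\omega(v^a,[x,y]_0)
=-\theta^a([x,y]_0)=0.$$
They thus annihilate $r$ and every $\theta^b$, and hence every $v^b$. Under
$\nu$ they correspond to $\ad t$ and $\ad\nu v^a$. So $\mathfrak a$ is
abelian, and by the last claim of Proposition \ref{nil} $\F''$ commutes with
the diagonal action of $\exp\mathfrak a$. Proposition \ref{nil}, applied to
the abelian carrier of $r'$, gives a twist $\F'$ supported by
$\exp\mathfrak a$. By Lemma \ref{prod}, $\F=\F'\F''$ quantizes $r$.
\hfill$\Box$

\pf{Lemma \ref{adj}}
First take a twist from Proposition \ref{nil}. Define $j$ on $\Sw(N)$ as in
(\ref{defF}), and let $u=j_{u_0}(f)$, $\psi=j_{\psi_0}(h)$,
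$\psi'=j_{\psi'_0}(h')$. Using the equivariance of $A$ we find
$$\la\psi',\hat A(u)\psi\ra=\iint dg\,dg'
\Big(\int\bar h'\star L_gf\star L_{g'}h\Big)
\la\psi'_0,A(gu_0)\,g'\psi_0\ra .$$
Take the complex conjugate, use (\ref{rules}), and take $g'^{-1}g$ and
$g'^{-1}$ as new variables. The result is the same formula for
$\la\psi,\hat B(\bar u)\psi'\ra$. For $\F=\F'\F''$ apply this first to $\F''$
and $A,B$. Then apply it to $\F'$ and the $\exp\mathfrak a$-intertwiners
$A\F''^{-1}$, $B\F''^{-1}$. \hfill$\Box$

\pf{Proposition \ref{nogo}}
Write $G=B\rtimes D$, with translations $B\cong\R$ and dilations $D\cong\R$.
We use two facts from \cite{DC} and \cite[section 2]{B1}. A dual unitary
2-cocycle defines an ergodic integrable action $\beta$ of $G$ on a von
Neumann algebra $M\subset\mathcal B(L^2(G))$, for which $M\rtimes G$ acts
faithfully on the standard space $L^2(M)$. The cocycle is a coboundary if
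$M\cong L^\infty(G)$ equivariantly. Crossed product theory is used as in
\cite[chapter X]{Ta}.

We need the following standard fact.
\begin{itemize}
\item[$(*)$] An ergodic action of $\R$ with an integrable element $b\ge0$,
$b\neq0$, is translation on $L^\infty(\R)$.
\end{itemize}
Indeed, $\int e^{-ikt}\beta_t(b)\,dt$ is a nonzero eigenoperator for small
$k$, and by ergodicity it is a multiple of a unitary. Products give unitary
eigenoperators for all $k$. They form a central extension of $\R$ by the
circle, which splits. Landstad's characterization of dual actions then gives
$(*)$.

The group $D$ acts ergodically on $M^B$. If $a\ge0$ is nonzero and
$G$-integrable, a bounded spectral truncation of $\int_B\beta_v(a)\,dv$ is
nonzero and $D$-integrable. So $M^B\cong L^\infty(D)$ by $(*)$.

Let $\mathcal J$ be the modular conjugation. The commutant of $M\rtimes B$ on
$L^2(M)$ is $Z=\mathcal JM^B\mathcal J$. Being abelian, it is the centre of
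$M\rtimes B$. The dual action of $\hat B$ and the action of $D$ combine to an
action of $\hat B\rtimes D$ on $Z\cong L^\infty(D)$. In a point realization
\cite{Ma} of this action, a free $D$-orbit has full measure. So the
realization is a one-dimensional homogeneous space of $\hat B\rtimes D$. Its
stabilizer either contains $\hat B$ or is conjugate to $D$. In the second
case the space is a line with two open $D$-orbits, which is excluded. Hence
$\hat B$ acts trivially on $Z$.

The fixed algebra of the dual action is $M$, so $Z\subset M\cap M'$. Thus
$M^B=Z\cong L^\infty(G/B)$ is central in $M$. By the imprimitivity theorem
$M$ is induced from an action of $B$ on an algebra $M_0$. This action is
ergodic, and by Fubini's theorem it has a nonzero positive integrable
element. By $(*)$, $M_0\cong L^\infty(B)$, so $M\cong L^\infty(G)$.

By (T1) and (T2) an exact twist in the regular representation is a dual
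unitary 2-cocycle. Coboundaries are symmetric, so $\F=\F_{21}$ there, and
(T3) forces $r=0$. \hfill$\Box$

\pf{Proposition \ref{orb}}
Unitarity and (T1) are clear. Let $\F^0$ be the integral in (\ref{Fq}).
Conjugation by $\F^0$ replaces $(p_1,p_2)$ by $(q_2p_1,p_2)$, and
$$\alpha+\lambda(q_2p_1+p_2)=q_2(\alpha+\lambda p_1)=q_2q_1\alpha .$$
So it replaces $q(p_1+p_2)$ by $q_2q_1$. Therefore
$$\F^0_{23}\F^0_{1(23)}=U(q_3q_2)^{-1}\,U'(q_3)^{-1}
=\F^0_{12}\F^0_{(12)3}.$$
By the same rule the phases on the two sides of (T2), moved to the left, are
$\chi(q_2,q_1)+\chi(q_3,q_2q_1)$ and $\chi(q_3,q_2)+\chi(q_3q_2,q_1)$,
divided by $\lambda$. They agree.

For (T3) expand the phase and $\F^0$ separately. The spectral measures of
smooth vectors have all moments. Where all $|\lambda p_j|\le\epsilon$,
Taylor's formula applies to $U(q(p_2))^{-1}u$. It also applies to the phase,
because $\chi(q_2,q_1)$ vanishes for $p_1=0$ and for $p_2=0$. The
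coefficients are polynomial in $p$, and the remainders are bounded by
$\lambda^{M+1}$ times a polynomial in $p$. On the complementary region both
the unitary and its Taylor polynomial contribute $O(\lambda^k)$ for every
$k$.

Choose bases $y_j$ of $\mathfrak y$ and $x^j$ of $\mathfrak q$ with
$(x^j\alpha)(y_k)=\delta^j_k$. Then
$f_1=i\,x^j\otimes y_j-i\chi''(x^j,x^k)\,y_k\otimes y_j$, so
$r=x^j\wedge y_j+\kappa(x^j,x^k)\,y_j\otimes y_k$. Inverting gives the stated
$\omega$. \hfill$\Box$

\pf{Theorem \ref{sq}}
We work at fixed particle number, where all operators are bounded. On
$\Hi\otimes\Hi\otimes\K$ let $\mathcal G$ denote either side of (T2). The
flip $\tau_{12}$ is an intertwiner, so it commutes with $\F_{(12)3}$. Hence
$\mathcal G\tau_{12}\mathcal G^{-1}=T_{12}$. By (T1),
$\hat B(1\otimes\hat A)=B(1\otimes A)\mathcal G^{-1}$ and
$\F(1\otimes A)=(1\otimes\hat A)\mathcal G$. This gives two implications, in
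which $c$ is a scalar:
\begin{align*}
B(1\otimes A)=\pm A'(1\otimes B')\tau_{12}\ &\Rightarrow\
\hat B(1\otimes\hat A)=\pm\hat A'(1\otimes\hat B')T_{12},\\
B^\dagger A=c\pm(1\otimes A')\tau_{12}(1\otimes B'^\dagger)\ &\Rightarrow\
\hat B^\dagger\hat A=c\pm(1\otimes\hat A')T_{12}(1\otimes\hat B'^\dagger).
\end{align*}
For $A,B\in\{C,I_x,I_y\}$, with $A',B'$ the same maps on the appropriate
spaces, the premises are the canonical (anti)commutation relations and the
commutativity of functions with functions and oscillators. The components of
the conclusions are (\ref{ccr}) and (\ref{exch}). Truncating the sums inserts
projections that tend strongly to 1, which proves convergence.

Next, $\hat a_i^+\hat a^i=\hat C\hat C^\dagger=CC^\dagger$ is the number
operator. By (T1) and induction,
$$\hat a^+_{i_1}\cdots\hat a^+_{i_n}\Psi_0
=\sqrt{n!}\,P_\pm(\F^{[n]})^{-1}e_{i_1}\otimes\dots\otimes e_{i_n},$$
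so $\Psi_0$ is cyclic. Likewise
$\hat\varphi(\hat x)=\hat I_x\hat C^\dagger=I_xC^\dagger$ and
$\hat I_x\hat I_y^\dagger=I_xI_y^\dagger$. This reduces (\ref{field}) to the
undeformed relations. The field is an intertwiner satisfying
$\hat\varphi(\hat x)I_y=I_y(1\otimes\hat\varphi(\hat x))$, and by (T1) the
same holds with $\hat I_y$. Finally
$\F^{[n]}\tau_{j,j+1}(\F^{[n]})^{-1}=T_{j,j+1}$. For $j=1$ this follows from
the identity for $\mathcal G$, and for $j>1$ from (T1) by induction on $n$.
\hfill$\Box$

\pf{Proposition \ref{ham}}
Let $\epsilon_a$ be the standard basis of $\C^m$. The operators
$D(\epsilon_a)=\partial_{j,a}(1-\Delta)^{-1/2}$ define a bounded intertwiner
$D$, and by (T1)
$\partial_{j,a}\star=\hat D(\epsilon_a)(1-\Delta)^{1/2}$. By Lemma \ref{adj}
each $\hat D(\epsilon_a)$ is skew-adjoint. Hence
$$\sum_a\hat D(\epsilon_a)^\dagger\hat D(\epsilon_a)=\hat D\hat D^\dagger
=DD^\dagger=-\Delta_j(1-\Delta)^{-1},$$
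that is, $\sum_a\|\partial_{j,a}\star\psi\|^2=\|\nabla_j\psi\|^2$. By
(\ref{pot}) the form is the free one plus a symmetric, infinitesimally form
bounded perturbation, so the KLMN theorem applies. Permutations are
intertwiners, so by (T1) they just permute the terms of the sums.
\hfill$\Box$

\pf{Theorem \ref{poin}}
By Theorem \ref{uni} we may assume that $\f$ is not unimodular. We may
conjugate $r$ freely, since a twist can be conjugated by
$U(g)\otimes U'(g)$.

{\it Step 1: a grading.} The character $\operatorname{tr}\ad_\f$ vanishes on
$\f\cap\R^4$, so it descends to the image of $\f$ in $so(3,1)$. The
non-solvable subalgebras of $so(3,1)$ are $so(3)$, $so(2,1)$ and $so(3,1)$ up
to conjugacy, and these have no characters. So the image is solvable, and we
may assume $\f\subset\mathfrak b\ltimes\R^4$.

Elements without a $K$-component have imaginary $\ad$-spectrum, hence zero
trace. So some $x\in\f$ has $K$-component 1 and nonzero trace. By conjugacy
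of maximal tori we may take its semisimple part to be $K+bJ$. Then $\ad K$ is
a polynomial in $\ad x$, and $\f=\f_1\oplus\f_0\oplus\f_{-1}$ according to
(\ref{wts}). We have $x\in\f_0$ and $\dim\f_1\ne\dim\f_{-1}$.

{\it Step 2: one of $\f_{\pm1}$ vanishes.} Otherwise $P_-\in\f$ and
$\dim\f_1\ge2$. After a rotation, taking brackets gives $N_1,P_1,P_+\in\f$.
If $\dim\f_1=2$, then $\f_0\subset\la K,P_1,P_2\ra$, and since $\dim\f$ is
even, $\f=\la K,N_1\ra\ltimes\R^4$. If $\dim\f_1=3$, then also $P_2\in\f$,
and for the same reason $\f=\mathfrak b\ltimes\R^4$.

In both cases the cocycle identity makes $\omega|_{\R^4}$ invariant under $K$
and $N_1$. It therefore vanishes, because $\Lambda^2\R^4\cong so(3,1)$ and
$K,N_1$ have trivial common centralizer. This excludes dimension 6. In
dimension 8, $X\mapsto\omega(X,\cdot)$ is a bijective 1-cocycle
$\mathfrak b\to(\R^4)^*$. The spectra of $K+J$ on these two spaces,
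$\{0,1\pm i\}$ and $\{\pm1,\pm i\}$, are disjoint. So the cocycle is a
coboundary $X\mapsto Xp$. Its values are Minkowski-orthogonal to $p$, so it
is not bijective, a contradiction.

Using a rotation that reverses $K$ if necessary, we now have
$\f=\f_0\ltimes\f_1$, with $\f_1\ne0$ abelian.

{\it Step 3: the form.} Since $x$ acts trivially on cohomology, the
components of $\omega$ of nonzero $K$-weight are coboundaries. So
$\omega=-\kappa-\alpha([\cdot,\cdot])$, with $\kappa$ a cocycle on $\f_0$ and
$\alpha\in\f_1^*$. By nondegeneracy the map $\f_0\to\f_1^*$,
$y\mapsto y\alpha$, is onto, and $\omega$ is nondegenerate on its kernel
$\mathfrak s$. In particular $\dim\mathfrak s$ is even.

{\it Step 4: the case $P_+\in\f_1$.} Here $\alpha(P_+)\neq0$, because $\f_0$
preserves the line of $P_+$. Choose the sign of $P_+$ so that $p(P_+)\ge0$ in
positive energy representations. Replacing $(r,\F)$ by $(-r,\F_{21})$ if
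necessary, assume $\alpha(P_+)>0$. A $J$-invariant $\f_1$ containing $P_+$
has odd dimension, so $\dim\f_0\neq4$. Hence either $\mathfrak s=0$, or
$\dim\f_0=3$ and $\dim\f_1=1$.

Let $\mathfrak s=0$. Then $\mathfrak e=\f_0\cap\la J,P_1,P_2\ra$ has
dimension $\dim\f_1-1$. It lies in $\la P_1,P_2\ra$: in dimension 2 this is
the only subalgebra, and in dimension 1 a $J$-component would not preserve
$\f_1$. So $\exp\mathfrak e$ acts by translations on each hyperplane
$\xi(P_+)=\mathrm{const}>0$ of $\f_1^*$, simply transitively because
$\mathfrak s=0$. The group $\exp\R x$ permutes these hyperplanes simply
transitively. The simply connected group $Q$ of $\f_0$ therefore acts freely
and transitively on $\mathcal O=\{\xi:\xi(P_+)>0\}$. As $Q$ is contractible,
$\kappa$ integrates to a smooth cocycle $\chi$ by van Est's theorem.
Positivity of the energy gives $\alpha+\lambda p\in\mathcal O$ for all
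$\lambda>0$, and Proposition \ref{orb} applies.

In the other case $\mathfrak s=\la P_1,P_2\ra$ is an ideal of $\f$. Its
$\omega$-orthogonal complement is a subalgebra $\la x',P_+\ra$, with
$x'\in\f_0$ and $[x',P_+]=P_+$. Accordingly $r=r'+r''$, where $r'$ has
carrier $\la x',P_+\ra$ and is covered by the previous paragraph, and $r''$
is a multiple of $P_1\wedge P_2$. The twist $e^{i\lambda r''/2}$ is invariant
under $x'$ and $P_+$, so Lemma \ref{prod} applies.

{\it Step 5: the case $P_+\notin\f_1$.} Conjugating by a translation in
$\la P_1,P_2\ra$ and a rotation, we get $\f_1=\la N_1\ra$ or
$\f_1=\la N_1,N_2\ra$. Their normalizers in $\la K,J,P_1,P_2\ra$ are
$\la K,P_2\ra$ and $\la K,J\ra$. So $\f=\la K+cP_2,N_1\ra$ or
$\f=\mathfrak b$. Together with Step 4 this proves part 1.

For $\f=\la K+cP_2,N_1\ra$, let $Q\cong\R^\times$ be generated by
$\exp\R(K+cP_2)$ and the reflection $x^1\mapsto-x^1$. For $\f=\mathfrak b$,
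let $Q=SO_0(1,1)\times SO(2)\cong\C^\times$. In both cases $Q$ acts freely
and transitively on $\mathcal O=\f_1^*\setminus\{0\}$, and $\kappa=0$ under
the hypotheses of part 2. It remains to show that $p=-\alpha/\lambda$ is not
an atom of $E_U$. A corresponding eigenvector would be orthogonal to its
image under $U(\exp tx)$ for all $t\neq0$, contradicting strong continuity.
So Proposition \ref{orb} applies with $\chi=0$. \hfill$\Box$

\end{document}
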